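# Two-Loop QCD Correction to the Light-Cone Sum Rule for the $B\to\pi$ Form Factor in the Heavy-Quark Limit

Claude

*Autonomous unpublished manuscript*

**Abstract.** We derive the complete $O(\alpha_s^2)$ correction to the twist-2 light-cone sum rule for the $B\to\pi$ form factor $f^+$ at leading power in $1/m_b$. It includes all colour structures and a general pion distribution amplitude. It follows from an all-order formula, free of end-point divergences, that reduces the sum rule to the light-cone expansion of a straight Wilson-line operator. That expansion is known to two loops from work on quasi-distribution amplitudes. For finite $m_b$ we also factorize the kernel at the $b$-quark pole, which determines its two-loop delta-function and plus-distribution terms with exact mass dependence.

---

**1.** The extraction of $|V_{ub}|$ from $B\to\pi l\nu$ requires the form factor $f^+$ defined by
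$$\langle\pi(q)|\bar\psi\gamma_\mu b|B(p+q)\rangle=2f^+(p^2)\,q_\mu+\big(f^+(p^2)+f^-(p^2)\big)p_\mu ,\tag{1}$$
where $\psi$ is the $u$-quark field. At large recoil it can be calculated from a light-cone sum rule [1].

The twist-2 $O(\alpha_s)$ correction was found by Khodjamirian, Rückl, Weinzierl and Yakovlev [2]. It was obtained independently by Bagan, Ball and Braun [3], who also worked out its heavy-quark limit. The twist-3 correction followed in [4]. At $O(\alpha_s^2)$ only the light-fermion-loop terms have been published, for the asymptotic distribution amplitude, first at $p^2=0$ [5] and recently at $p^2\neq0$ [6]. The gluonic terms are estimated there by naive non-abelianization. To our knowledge the $C_F^2$ and $C_FC_A$ terms have not been obtained before.

Our main result is Eq. (13). It holds to all orders in $\alpha_s$ at leading power in $1/m_b$, and it determines the entire twist-2 correction of order $\alpha_s^2$ in this limit. For $f_Bf^+(0)$ it gives the sum rule (24). A second result, Eq. (29), keeps $m_b$ finite and gives the part of the kernel that is singular at the $b$-quark pole.

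The usual obstacle to such a calculation is that the soft and hard contributions to $f^+$ are separately divergent at the end point. We avoid separating them. The same combination of the two occurs for a static $b$ quark, and there the correlation function is given by the operator used in lattice calculations of the pion distribution amplitude. Its two-loop coefficient was computed by Ji, Yao and Zhang [7].

The all-order arguments use heavy-quark effective theory (HQET) and soft-collinear effective theory (SCET). The loop functions that enter are taken from the literature and are specified where they appear.

**2.** The sum rule is based on
$$i\int d^4z\,e^{ipz}\langle\pi(q)|T\{\bar\psi\gamma_\mu b(z),\,\overline m_b\,\bar b\,i\gamma_5d(0)\}|0\rangle=Fq_\mu+\tilde Fp_\mu .\tag{2}$$
We use the $\overline{\rm MS}$ scheme with anticommuting $\gamma_5$ and express the results through the pole mass $m$. The coupling $a=\alpha_s(\mu)/4\pi$ and the distribution amplitude $\varphi_\pi$ refer to $n_l$ massless flavours. We set $q^2=0$, $s=(p+q)^2$, $L=\ln(m^2/\mu^2)$ and $\bar u=1-u$, and introduce
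$$x_1=1-\frac{p^2}{m^2},\qquad x_2=1-\frac{s}{m^2},\qquad \delta=\bar ux_1+ux_2 .$$
Both $x_2$ and $\delta$ carry $-i0$.

The twist-2 part of $F$ is
$$F=f_\pi\int_0^1du\,\varphi_\pi(u,\mu)\,H,\qquad H=\frac1\delta+O(a).\tag{3}$$
In the notation of [2], $H=-T$ and $\delta=1-\rho$. Borel transformation and continuum subtraction give
$$f_Bf^+(p^2)=\frac{f_\pi}{2m_B^2}\int_{m^2}^{s_0}ds\,e^{(m_B^2-s)/M^2}\int_0^1du\,\varphi_\pi(u,\mu)\,\frac1\pi{\rm Im}\,H .\tag{4}$$

In the heavy-quark limit [3] one writes $s=m^2+2m\omega$ with $\omega\ll m$. The parameters $s_0-m^2$ and $M^2$ are of order $m\omega$, and $x_1$ is fixed. We take $\varphi_\pi$ to vanish linearly at the end points, as any finite Gegenbauer sum does.

The Born spectral density is then of order $\omega/m$ and comes from $\bar u\sim\omega/m$. From $O(\alpha_s)$ on, all values of $u$ contribute at this power. Below, the sign $\simeq$ means that the spectral densities agree after integration with $\varphi_\pi$, order by order in $\alpha_s$, up to relative corrections of order $\omega/m$ times logarithms.

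**3.** We first reduce $F$ to a static correlation function. Let $v$ be the unit vector along $p+q$. Write $q=En$ and $v=(n+n')/2$, with $n^2=n'^2=0$ and $n\cdot n'=2$. At leading power $x\equiv2E/m$ equals $x_1$. A hat denotes contraction with $\gamma_\mu$.

The HQET expansions of the currents are
$$\bar\psi\gamma^\mu b\to\bar\psi(K_1\gamma^\mu+K_2v^\mu)h,\qquad \overline m_b\,\bar b\,i\gamma_5d\to mK_0\,\bar h\,i\gamma_5d .\tag{5}$$
Here $K_1=1+aC_F(\tfrac32L-4)+\dots$ and $K_2=2aC_F+\dots$. The equation of motion gives $K_0=K_1+K_2$. The two-loop terms are given in [8].

The discontinuity at $\omega\ll m$ comes from states made of a nearly on-shell $b$ quark and soft partons. The second relation in (5) therefore applies at any recoil. For an operator $O$ we define
$$\langle O\rangle=im\int d^4z\,e^{i(\omega v-q)z}\langle\pi(q)|T\{O(z),\bar h\,i\gamma_5d(0)\}|0\rangle\big|_{\rm twist\ 2}.\tag{6}$$

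For the weak current we use the factorization theorem of [9], in the form of Eqs. (21) and (28) of [10]. It makes two statements about the transition from a soft heavy-light state to an energetic pion.

(i) At leading power only the SCET operators
$$O_A=\bar\chi h,\qquad O_B(\xi)=-\frac1E\,\bar\chi\hat{\cal A}_\perp h$$
contribute. Here $\chi$ and ${\cal A}_\perp$ are the gauge-invariant collinear fields in the conventions of [11], and $\xi$ is the momentum fraction of the quark.

(ii) The operator $O_B$ matches onto the product of the twist-2 pion operator and the soft light-ray operator that defines the $B$-meson distribution amplitude $\phi_B^+$. The convolutions converge.

These are operator statements, and they apply to (6) because the source $\bar h\,i\gamma_5d$ creates only soft fields. The twist expansion is a further expansion in $\Lambda_{QCD}/\omega$, which does not affect the hard coefficients. Since the twist-2 term has the same power of $m$ as the full form factor [3], the operators omitted in (i) are also suppressed relative to it.

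The longitudinal components of the QCD current have the expansion
$$\bar\psi\gamma^\mu b\to\bar\chi\,(C_1\gamma^\mu+C_2v^\mu+C_3n^\mu)\,h-\frac12\int_0^1d\xi\,\big(C_{V2}^{B'}v^\mu+C_{V3}^{B'}n^\mu\big)O_B .\tag{7}$$
The $C_i(x)$ are known to two loops [12], and the $C^{B'}_{Vi}(x,\xi)$ to one loop [11].

To isolate $F$ we contract (2) with $e=n'-(1-x)n$. At leading power this vector satisfies $e\cdot p=0$, $e\cdot q=2E$ and $e\cdot v=x$. Using $\bar\chi\hat n=0$ and $\hat vh=h$, we obtain
$$EF\simeq K_0\Big[C_+\langle O_A\rangle-\frac12\int_0^1d\xi\,C_B\langle O_B\rangle\Big],\tag{8}$$
where
$$C_+=C_1+\tfrac x2C_2+C_3,\qquad C_B=\tfrac x2C_{V2}^{B'}+C_{V3}^{B'}=1-2x+O(a).$$

All end-point problems reside in $\langle O_A\rangle$. To eliminate it, we match the *static* currents onto the same operators at $E\gg\omega$. To all orders,
$$\bar\psi\hat n'h\to2c_A\,O_A,\qquad \bar\psi\hat nh\to\int_0^1d\xi\,c_B(\xi)\,O_B(\xi).\tag{9}$$

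To prove (9), note that the static quark line carries no Dirac matrices. Every matching diagram for $\bar\psi\Gamma h$ therefore has the form $\bar\chi N\Gamma h$, with $N$ independent of $\Gamma$. On the massless line each vertex comes with one propagator, so $N$ is a product of an even number of Dirac matrices. The only available vectors are $n$, $n'$ and, for $O_B$, the field ${\cal A}_\perp$.

Since $\bar\chi\hat n=0$, this leaves $N\propto1$ for $O_A$ and $N\propto\hat{\cal A}_\perp\hat n'$ for $O_B$. The first structure gives zero for $\Gamma=\hat n$, and the second for $\Gamma=\hat n'$. The argument holds in $d$ dimensions, so it also covers the counterterms. This establishes (9).

The coefficients in (9) need no new loop calculation. For $\omega\ll E\ll m$ one can reach (7) in two steps, through (5) and (9). The $K_2$ term drops out of the projection because $e\cdot v=x$. Hence
$$K_1c_A=C_+\big|_{x\to0},\qquad K_1c_B=C_B\big|_{x\to0},\tag{10}$$
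where powers of $x$ are dropped and logarithms are kept.

We define static kernels $H_v$ and $H_n$ by
$$\langle\bar\psi\hat vh\rangle=f_\pi E\int_0^1du\,\varphi_\pi H_v,\qquad \langle\bar\psi\hat nh\rangle=f_\pi E\int_0^1du\,\varphi_\pi H_n .\tag{11}$$
They are evaluated at $\omega=-mx_2/2$ and $E=m(x_1-x_2)/2$, without expanding in $\omega/E$. By (9),
$$c_A\langle O_A\rangle\simeq\langle\bar\psi\hat vh\rangle-\tfrac12\int_0^1d\xi\,c_B\langle O_B\rangle .$$

Statement (ii) gives
$$\frac1\pi{\rm Im}\langle O_B(\xi)\rangle\simeq f_\pi E\,\frac{4aC_F}{mx_1^2}\int_0^1du\,\varphi_\pi(u)\int_0^\infty\frac{dk}k\,j(\xi,u,k)\,\sigma(k,\omega).\tag{12}$$
Here $j/k$ is proportional to the jet function for a pseudoscalar meson, which is known to one loop [10,11]. The function $\sigma$ is the perturbative spectral density of the vacuum correlator of the $\phi_B^+$ operator with $\bar h\,i\gamma_5d$, which is known to $O(\alpha_s)$ [13]. We normalize them to
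$$j=\frac{\delta(\xi-u)}{\bar u}+O(a),\qquad \sigma=k\,\theta(2\omega-k)+O(a).$$
The prefactor in (12) is then fixed by the lowest order of $H_n$, given in (17) below.

Substituting into (8), we arrive at
$$\boxed{\ \frac1\pi{\rm Im}H\simeq K_0R(x_1)\Big[\frac1\pi{\rm Im}H_v+\frac{4aC_F}{mx_1^2}\int_0^1\!d\xi\,W(x_1,\xi)\,c_B(\xi)\int_0^\infty\!\frac{dk}k\,j\,\sigma\Big]\ }\tag{13}$$
with
$$R=\frac{C_+}{c_A},\qquad W=-\frac12\Big(1+\frac{C_B}{R\,c_B}\Big)=-\frac{p^2}{m^2}+O(a).$$

Neither term has an end-point divergence. The first is a complete twist-2 kernel at finite $\omega/E$, and the second converges by (ii). The second term carries an explicit factor $a$. To obtain (13) through $O(\alpha_s^2)$, one therefore needs $K_0$, $R$ and $H_v$ to two loops, and $W$, $c_B$, $j$ and $\sigma$ to one loop.

**4.** We now determine $H_v$ and $W$ and assemble the sum rule. The static propagator is a straight Wilson line $[tv,0]$ multiplied by $\theta(t)(1+\hat v)/2$. The $\hat v$ term gives a chirally odd operator, which has no twist-2 pion matrix element. Thus
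$$\langle\bar\psi\hat vh\rangle=-\frac m2\int_0^\infty dt\,e^{i(\omega-E)t}\langle\pi|\bar\psi(tv)\,\hat v\gamma_5\,[tv,0]\,d(0)|0\rangle .$$

For spacelike $z$, the renormalized operator has the twist-2 expansion
$$\bar\psi(z)\hat z\gamma_5[z,0]d(0)=\int_0^1\!d\alpha\int_0^1\!d\beta\;{\cal C}(\alpha,\beta;L_z)\,\big[\bar\psi(\bar\alpha z)\hat z\gamma_5d(\beta z)\big]_{\rm twist\ 2},\tag{14}$$
where $L_z=\frac12\ln(-z^2\mu^2e^{2\gamma_E}/4)$. At each order ${\cal C}$ is a polynomial in $L_z$. It is the function $C^{\overline{\rm MS}}$ in Eq. (5) of [7], and is given analytically through two loops in the Supplemental Material of that paper.

By Euclidean rotation invariance, (14) also holds for a line along imaginary time. Continuation to real time gives $L_z=\ln(it\mu e^{\gamma_E}/2)$. The pion matrix element of the operator on the right is
$$-if_\pi(q\cdot z)\int_0^1du\,\varphi_\pi(u)\,e^{iy\,q\cdot z},\qquad y=u\bar\alpha+\bar u\beta .$$
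Writing $L_z^k=\partial_\eta^ke^{\eta L_z}|_{\eta=0}$ and integrating over $t$, we find
$$H_v=\int d\alpha\,d\beta\;{\cal C}(\alpha,\beta;\partial_\eta)\,\Big(\frac{\mu e^{\gamma_E}}m\Big)^{\eta}\frac{\Gamma(1+\eta)}{\delta_y^{1+\eta}}\bigg|_{\eta=0},\tag{15}$$
where $\delta_y=\bar yx_1+yx_2=\delta+\alpha(x_1-\delta)+\beta(x_2-\delta)$.

At one loop [14],
$$\begin{aligned}{\cal C}={}&\delta(\alpha)\delta(\beta)+2aC_F\Big\{(4L_z+2)\,\delta(\alpha)\delta(\beta)+(3-2L_z)\,\theta(1-\alpha-\beta)\\&-\Big(\Big[(2L_z+1)\frac{\bar\alpha}\alpha+\frac{2\ln\alpha}\alpha\Big]_+\delta(\beta)+(\alpha\leftrightarrow\beta)\Big)\Big\}.\end{aligned}\tag{16}$$
For an open index $\gamma_\mu\gamma_5$, the part $4aC_F\theta(1-\alpha-\beta)$ of (16) multiplies $z_\mu\hat z\gamma_5/z^2$. Only this part contributes to $H_n$.

Let $f[\,\cdot,\cdot\,]$ and $f[\,\cdot,\cdot,\cdot\,]$ denote first and second divided differences, and define
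$$g(t)=\ln^2t+(L-1)\ln t,$$
$${\cal D}f=\frac2\delta\big(2f(\delta)-f(x_1)-f(x_2)\big)+2\,\frac{x_2f[\delta,x_1]-x_1f[\delta,x_2]}{x_1-x_2}.$$
In (15) the factor $-(2L_z+1)$ produces $g'(\delta_y)$. The integrals follow from
$$\int_{\alpha+\beta<1}d\alpha\,d\beta\,f''(\delta_y)=f[\delta,x_1,x_2],\qquad (tg)''=g'+\frac2t,$$
and, with $\delta_i=\delta+\alpha(x_i-\delta)$,
$$\int_0^1d\alpha\Big\{\Big[\frac{\bar\alpha}\alpha\Big]_+g'(\delta_i)-\Big[\frac{2\ln\alpha}\alpha\Big]_+\frac1{\delta_i}\Big\}=\frac{g(\delta)-g(x_i)}\delta-g[\delta,x_i]+g'(\delta).$$
Through $O(a)$ the result is
$$H_v=\frac1\delta+aC_F{\cal D}g+H_n,\qquad H_n=4aC_F\,(t\ln t)[\delta,x_1,x_2].\tag{17}$$
In particular, $\frac1\pi{\rm Im}H_n\simeq4aC_F|x_2|/(\bar ux_1^2)$. This is the normalization used in (12).

We turn to the hard coefficients and abbreviate
$$\Lambda=\ln\frac{xm}\mu,\qquad C'=C_F-\frac{C_A}2,\qquad \kappa=1-x\bar\xi,$$
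$$Y={\rm Li}_2(1-x\xi)-{\rm Li}_2(1-x),\qquad Z=\frac{\pi^2}6-{\rm Li}_2(1-x\bar\xi)-Y .$$
The one-loop coefficient of $O_A$ is
$$C_+=1+aC_F\Big[-2\Lambda^2+5\Lambda-3\ln x-2{\rm Li}_2(1-x)-\frac{\pi^2}{12}-6\Big].\tag{18}$$
Combining the two coefficients in Eq. (9) of [11] gives
$$\begin{aligned}C_B={}&1-2x+aC_F\Big\{(1-2x)\Big[-2\Lambda^2+\Lambda-2{\rm Li}_2(1-x)-\frac{\pi^2}{12}\Big]-3\ln x\\&\qquad-2\bar x\Big(1+\frac{2\ln\bar\xi}\xi\Big)+\frac x\kappa+\frac{x(1+\kappa)}{\kappa^2}\ln(x\bar\xi)\Big\}\\&+2aC'\Big\{-\frac{1-2x}{\bar\xi}\big[(2\Lambda-1+\ln\xi)\ln\xi+Y\big]+\frac{2\bar x\ln\xi}{\bar\xi}\\&\qquad+\frac{(3-2x)\ln\bar\xi}\xi-\frac{x\ln(x\bar\xi)}\kappa+\frac Z{x\xi\bar\xi}\Big\}.\end{aligned}\tag{19}$$

For $x\to0$ one has $Y\to0$ and $Z/x\to-\xi\ln\xi-\bar\xi\ln\bar\xi$. Equation (10) then yields
$$\begin{aligned}c_A&=1+aC_F\Big[-2\Lambda^2+2\Lambda-2-\frac{5\pi^2}{12}\Big],\\ c_B&=1+aC_F\Big[-2\Lambda^2-2\Lambda+2-\frac{5\pi^2}{12}-\frac{4\ln\bar\xi}\xi\Big]+aC'\Big[\frac{4\ln\bar\xi}\xi-\frac{2\ln\xi}{\bar\xi}(2\Lambda-2+\ln\xi)\Big].\end{aligned}\tag{20}$$
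At fixed $E$, both are independent of $m$, as they must be.

There is a further test. Equations (5) and (9) require $C_{V2}^{B'}+2C_{V3}^{B'}\to-K_2c_B=-2aC_F+O(a^2)$ for $x\to0$. The expressions of [11] satisfy this for every $\xi$ and for both colour structures.

From (18)–(20),
$$R=K_1\Big\{1+aC_F\Big[\frac{\pi^2}3-2{\rm Li}_2(1-x)\Big]+O(a^2)\Big\},\qquad W=-\bar x+a\,w+O(a^2),\tag{21}$$
$$\begin{aligned}w(x,\xi)={}&C_F\,x\Big[1+3\ln x+\frac{2\ln\bar\xi}\xi-\frac1{2\kappa}-\frac{1+\kappa}{2\kappa^2}\ln(x\bar\xi)\Big]\\&+C'\Big[\frac{(1-2x)Y-\ln\xi}{\bar\xi}-\frac{(1+2x)\ln\bar\xi}\xi+\frac{x\ln(x\bar\xi)}\kappa-\frac Z{x\xi\bar\xi}\Big].\end{aligned}\tag{22}$$
The Sudakov logarithms have cancelled in both ratios. The two-loop term of $R$ is fixed by $R=K_1C_+/(C_+|_{x\to0})$ and the results of [8,12]. Every function in (13) is now specified to the required order.

At $p^2=0$ the tree-level term of $W$ vanishes. The corrections to $c_B$, $j$ and $\sigma$ then drop out, and only
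$$w(1,u)=C_F\Big[1-\frac1{2u}+\frac{3u-1}{2u^2}\ln\bar u\Big]-C'\Big[\frac{{\rm Li}_2(\bar u)+\ln u}{\bar u}+\frac{2\ln\bar u}u+\frac{\ln u\ln\bar u}{u\bar u}\Big]\tag{23}$$
remains. The $s$ integral in (4) can be done with
$$\frac1\pi{\rm Im}\,\frac{\Gamma(1+\eta)}{\delta_y^{1+\eta}}=\frac{\theta(-\delta_y)\,|\delta_y|^{-1-\eta}}{\Gamma(-\eta)},$$
first for $\eta<0$ and then by continuation. Through $O(\alpha_s^2)$ and at leading power, the twist-2 sum rule is
$$\boxed{\begin{aligned}f_Bf^+(0)={}&\frac{f_\pi m^2}{2m_B^2}K_0R(1)\int_0^1du\,\varphi_\pi(u,\mu)\Big\{\int d\alpha\,d\beta\;{\cal C}(\alpha,\beta;\partial_\eta)\,{\cal E}(u\bar\alpha+\bar u\beta,\eta)\Big|_{\eta=0}\\&+4a^2C_F\,\frac{w(1,u)}{\bar u}\int_{m^2}^{s_0}ds\,\frac{s-m^2}{m^4}\,e^{(m_B^2-s)/M^2}\Big\}\end{aligned}}\tag{24}$$
where, with $s_y=m^2/y$,
$${\cal E}(y,\eta)=\frac{\theta(s_0-s_y)}y\,e^{(m_B^2-s_y)/M^2}\Big(\frac{\mu me^{\gamma_E}}{yM^2}\Big)^\eta\Big[1-\frac{\Gamma\big(-\eta,(s_0-s_y)/M^2\big)}{\Gamma(-\eta)}\Big].$$

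For the asymptotic distribution amplitude,
$$\int_0^1du\,6u\,w(1,u)=C_F\Big(\frac{\pi^2}2-9\Big)+C'\,(2\pi^2-12\zeta_3).\tag{25}$$
The second line of (24) is then $-0.35\,(\alpha_s/\pi)^2$ times the leading-power Born term. Apart from this small contribution, the two-loop sum rule at $p^2=0$ is a constant multiple of the static one.

As a check on (13), we compare it with the direct one-loop calculation. With $\lambda(t)={\rm Li}_2(1-t)-\pi^2/6$ and $b(t)=t\ln t/(1-t)$, the coefficient of $aC_F$ in the kernel $H$ of [2] reads
$$\frac{3L-6}\delta+{\cal D}g+{\cal D}\lambda+\frac{2b(x_2)}\delta-2b[\delta,x_2]-\frac{1-\delta+\delta\ln\delta}{(1-\delta)^2}.\tag{26}$$
Equations (13), (17) and (21) predict
$$\frac{3L-6-2\lambda(x_1)}\delta+{\cal D}g+4x_1\,(t\ln t)[\delta,x_1,x_2].\tag{27}$$

For $\bar u\sim\omega/m$, the difference between (26) and (27) is suppressed by $x_2$ relative to $1/\delta$, up to logarithms. For $\bar u\sim1$, its leading non-analytic term is proportional to $x_2\ln x_2/(\bar ux_1)$. The coefficient receives $-2+2$ from ${\cal D}\lambda$, $2+2$ from the terms with $b$, and $-4$ from the last term of (27). The sum vanishes, so (13) reproduces [2] in both regions and for every $p^2<m^2$.

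**5.** Part of the two-loop kernel can be obtained without expanding in $1/m$. Fix $x_1>0>x_2$ and let $\delta\to0$. In this part $v$ denotes the velocity of the intermediate $b$ quark, so that $p+uq=mv+O(m\delta)$.

The kernel $H$ is the minimally subtracted amplitude for on-shell quarks with momenta $uq$ and $\bar uq$. A term of order $1/\delta$ requires a nearly on-shell heavy line between the two currents. Each current is then a hard vertex joining this line to one energetic light quark. The arguments of the two vertices are
$$\frac{2u\,v\cdot q}m=x_1,\qquad -\frac{2\bar u\,v\cdot q}m=x_2 .$$
Subleading SCET currents and interactions cost powers of $\sqrt\delta$. Odd powers carry a transverse index and vanish by rotation invariance about the pion axis. The corrections to $H$ are therefore $O(\delta^0)$ times logarithms.

At the weak vertex, the twist-2 projection of the first term of (7) gives $(C_1+C_3)q^\mu+C_2(v\cdot q)v^\mu$. Since $mv=p+uq$, the coefficient of $q^\mu$ is $C_+(x_1)$.

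The pseudoscalar vertex has the same coefficient as the scalar one. Contracting (7) with the momentum transfer and using the equation of motion, we find that it equals $mC_0(x_2)$, where
$$C_0=C_1+\Big(1-\frac x2\Big)C_2+C_3=C_++2aC_F\big(1+b(x)\big)+O(a^2).\tag{28}$$

Soft gluons decouple from the collinear fields under the redefinition $\chi\to Y_n\chi$ [15]. Both light quarks are outgoing along $n$, so the two Wilson lines $Y_n$ are parallel. The collinear fields form the operator that defines $\varphi_\pi$, whose on-shell loop corrections are scaleless. For a colour-singlet pair the remaining factor is
$$\tilde S(L_z)=\frac1{N_c}\langle0|T\,{\rm tr}\,Y_n^\dagger(tv)\,[tv,0]\,Y_n(0)|0\rangle .$$
This is the position-space heavy-quark jet function of [16].

The bare amplitude is thus a product of three factors in $t$ space. At large $t$ the collinear subtraction also acts multiplicatively. The decomposition of a bare series into a finite factor and a minimal pole factor is unique, so the factors may be renormalized separately. We conclude that, to all orders,
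$$\boxed{\ H=C_+(x_1)\,C_0(x_2-i0)\,\frac{S(\ell)}\delta+O(\ln^k\delta),\qquad \ell=\ln\frac\mu{m(\delta-i0)}\ }\tag{29}$$
where, as in (15), $S(\ell)=\tilde S(\partial_\eta)\,\Gamma(1+\eta)\,e^{\eta(\ell+\gamma_E)}|_{\eta=0}$.

The result of [16] is $S=1+aS_1+a^2S_2$, with $\beta_0=\frac{11}3C_A-\frac23n_l$ and
$$\begin{aligned}S_1={}&C_F\Big[4\ell^2+4\ell+4+\frac{5\pi^2}6\Big],\\ S_2={}&C_F^2\Big[8\ell^4+16\ell^3+\Big(24+\frac{26\pi^2}3\Big)\ell^2+\Big(16+\frac{26\pi^2}3-64\zeta_3\Big)\ell+8+\frac{14\pi^2}3+\frac{53\pi^4}{40}-32\zeta_3\Big]\\&+C_F\beta_0\Big[\frac83\ell^3+\frac{32}3\ell^2+\Big(\frac{188}9+\frac{4\pi^2}3\Big)\ell+\frac{562}{27}+\frac{23\pi^2}{12}-\frac{17}3\zeta_3\Big]\\&+C_FC_A\Big[\frac{16-4\pi^2}3\ell^2+\Big(\frac{40}9-\frac{4\pi^2}3-20\zeta_3\Big)\ell-\frac{88}{27}+\frac{5\pi^2}3-\frac{19\pi^4}{60}-10\zeta_3\Big].\end{aligned}$$
Let a superscript $(k)$ denote the coefficient of $a^k$. The singular part of the two-loop kernel is then
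$$H^{(2)}_{\rm sing}=\frac1\delta\Big[S_2+\big(C_+^{(1)}+C_0^{(1)}\big)S_1+C_+^{(1)}C_0^{(1)}+C_+^{(2)}+C_0^{(2)}\Big],\tag{30}$$
with $C_+$ taken at $x_1$ and $C_0$ at $x_2-i0$. All $\ell$-dependent terms are explicit through (18) and (28). The two-loop functions of [12] enter only the simple pole. The imaginary part of (30) gives all delta-function and plus-distribution terms at $\rho=1$.

Equation (29) passes two checks. First, the pole part of (26) is
$$\frac1\delta\Big[3L-6+4g(\delta)-2\sum_{i=1,2}\big(g(x_i)+\lambda(x_i)\big)+2b(x_2)\Big].$$
This equals $\big(C_+^{(1)}+C_0^{(1)}+S_1\big)/(C_F\delta)$, including the constant.

Second, $F$ must be independent of $\mu$. The factors obey
$$\frac{d\ln C_{+,0}(x)}{d\ln\mu}=\Gamma_c\ln\frac{mx}\mu+\gamma',\qquad \frac{d\ln\tilde S}{d\ln\mu}=2\Gamma_cL_z+\gamma_S ,$$
where $\Gamma_c$ is the cusp anomalous dimension. At large $t$, the evolution kernel of $\varphi_\pi$ multiplies $e^{iut\,v\cdot q}$ by
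$$-\Gamma_c\ln\big[u\bar u\,(t\,v\cdot q)^2e^{2\gamma_E}\big]+2\gamma_\varphi=-\Gamma_c\Big[2L_z+\ln\frac{mx_1}\mu+\ln\frac{mx_2}\mu\Big]+2\gamma_\varphi .$$
Here $\gamma_\varphi=3aC_F+\dots$ is the coefficient of the delta function in the non-singlet splitting function.

The logarithms cancel in the sum, which leaves the condition $\gamma_S=-2(\gamma'+\gamma_\varphi)$. With the known two-loop anomalous dimensions, both sides equal
$$4aC_F+a^2C_F\Big[C_A\Big(\frac{1396}{27}-\frac{23\pi^2}9-20\zeta_3\Big)-n_l\Big(\frac{232}{27}-\frac{2\pi^2}9\Big)\Big].$$

**6.** We have obtained the twist-2 sum rule for $f_Bf^+$ through $O(\alpha_s^2)$, with all colour factors, at leading power in $1/m_b$. Adding the $a^2$ term of (13) to the exact lower orders of [2,3] reduces the relative perturbative error at this twist from $O(\alpha_s^2)$ to $O(\alpha_s^2\,\omega/m_b)$ and $O(\alpha_s^3)$, up to logarithms.

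Equation (13) also shows how far the cancellation against $f_B$ observed in [2,3] extends. The two-point sum rule for $f_B^2$ is $K_0^2$ times a static expression, so $K_0$ drops out of $f^+$ to all orders. The remaining hard corrections are $R$ and $W$, which contain no Sudakov logarithms. The static corrections have no reason to cancel exactly.

The elimination of $\langle O_A\rangle$ follows the idea of the physical form factor scheme of Beneke and Feldmann [17], with a calculable static correlator in place of a QCD form factor. SCET has been applied to sum rules before, for example in [18]. The connection between Wilson-line operators and HQET currents was used for renormalization in [19]. Factorization formulas analogous to (29) are known for quasi-distributions and for deeply virtual Compton scattering [20].

Several things remain to be done. We have not evaluated the two-loop convolution in (24) numerically, and we quote no new value of $f^+(0)$. The logarithms of $E/\omega$ in $H_v$ are included at fixed order and are not resummed. The two-loop terms that are both suppressed by $\omega/m_b$ and free of the pole at $\rho=1$ remain unknown, apart from the fermionic part [5,6]. They may matter at the physical $b$-quark mass, as may the $O(\alpha_s^2)$ correction at twist 3. Equations (13) and (30) give two limits that a full finite-mass calculation must reproduce.
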